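\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\js}{js}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[A short proof for the Jacobi-Stirling numbers]{A short proof of the combinatorial interpretations of the Jacobi-Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelineau and Zeng showed that the coefficients of the Jacobi-Stirling numbers of the second kind count both signed partitions and pairs of simply hooked quasi-permutations. We observe that a simply hooked quasi-permutation is a set of paths which first decrease and then increase. Once the minima are fixed, each of the two models is then a list of independent choices, and the two lists are the same. This gives both interpretations, and the bijection between them, by the product rule. The model for the first kind is treated in the same way.
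\end{abstract}

\maketitle

\section{Introduction}

The Jacobi polynomials with parameters $\alpha,\beta$ are eigenfunctions of a second-order differential operator, with eigenvalues $r(r+z)$, where $z=\alpha+\beta+1$. The Jacobi-Stirling numbers were found by Everitt et al.~\cite{EKLWY} in the study of the powers of this operator. With
\[
F_k(x)=\prod_{r=0}^{k-1}\bigl(x-r(r+z)\bigr),
\]
the numbers of the second and of the first kind are defined by
\begin{equation}\label{eq:def}
x^n=\sum_{k=0}^n\JS_n^k(z)F_k(x),\qquad F_n(x)=\sum_{k=0}^n\js_n^k(z)x^k.
\end{equation}
Throughout, $1\le k\le n$ and $0\le i\le n-k$, and we write
\[
\JS_n^k(z)=\sum_i a_{n,k}^{(i)}z^i,\qquad (-1)^{n-k}\js_n^k(z)=\sum_i b_{n,k}^{(i)}z^i.
\]

Let $[n]=\{1,\ldots,n\}$ and $[n]_0=[n]\cup\{0\}$. For $M\subseteq[n]$ and $j\in[n]$, put
\[
M_j=\{p\in M:p<j\},\qquad m_j=|M_j|,\qquad W_M(z)=\prod_{j\in[n]\setminus M}m_j(m_j+z).
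\]
The only property of $\JS_n^k(z)$ that we need is a form of its known expression as a complete symmetric function \cite{GLZ,Mongelli}.

\begin{lemma}\label{lem:sum}
The polynomial $\JS_n^k(z)$ is the sum of $W_M(z)$ over the $k$-subsets $M$ of $[n]$.
\end{lemma}

\begin{proof}
Multiply $F_0=1$ by $x$ a total of $n$ times, expanding each time by $xF_r=F_{r+1}+r(r+z)F_r$. A term of the result is specified by the set $M$ of steps at which the index goes up. The index just before step $j$ is $m_j$, so this term is $W_M(z)F_{|M|}$.
\end{proof}

Dumont \cite{Dumont} interpreted the central factorial numbers $U(n,k)=\JS_n^k(0)$ by pairs of quasi-permutations, and Andrews and Littlejohn \cite{AL} interpreted the Legendre-Stirling numbers $\LS(n,k)=\JS_n^k(1)$ by set partitions. Gelineau and Zeng \cite{GZ} extended both models to every $a_{n,k}^{(i)}$, connected them, and gave a model for $b_{n,k}^{(i)}$. Their proof consists of three inductions, with ten cases in all, and of a bijection which passes through an additional model. The later proofs that we know, for the partition and permutation models or their variants \cite{AEGL,MW,Mongelli}, also verify a recurrence. For the quasi-permutation model we know of no proof besides the original one. This suggests two questions:
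\begin{itemize}
\item Can the models be counted directly, without setting up a recurrence for each of them?
\item Can the bijection between the two models of the second kind be read off from the count?
\end{itemize}

We answer both in the affirmative. The main point is the description of the quasi-permutation model by V-shaped paths (Lemma~\ref{lem:V} and Theorem~\ref{thm:main}), which we have not found in the literature. In the square tableau, the positions open to a box depend on the other boxes. In the paths, each integer chooses its place independently of the others. The remaining tools are known, and are credited where they are used. The proofs rely on nothing but \eqref{eq:def}.

Section~2 contains the two interpretations of $a_{n,k}^{(i)}$ and the bijection, and Section~3 the interpretation of $b_{n,k}^{(i)}$. In Section~4 we use the paths to answer a question left open in \cite{GZ}, and to correct the additional model. Statements of \cite{GZ} are quoted and numbered as in its arXiv version.

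\section{The numbers of the second kind $\JS_n^k(z)$}

\subsection{Signed partitions}

\begin{definition}
A \emph{signed $k$-partition} of $[\pm n]_0=\{0,\pm1,\ldots,\pm n\}$ is a partition of this set into $k+1$ blocks such that
\begin{itemize}
\item[i)] the block of $0$, called the \emph{zero-block}, contains no pair $\{j,-j\}$ with $j\in[n]$;
\item[ii)] every other block contains exactly one such pair, namely that of its least absolute value.
\end{itemize}
\end{definition}

This is \cite[Definition~1]{GZ}, the minimum of a block being taken in absolute value, as in \cite{AL,MW}. We \emph{label} each block by its least absolute value.

\begin{theorem}[{\cite[Theorem 2]{GZ}}]\label{thm:signed}
There are $a_{n,k}^{(i)}$ signed $k$-partitions of $[\pm n]_0$ with $i$ negative entries in the zero-block.
\end{theorem}

\begin{proof}
Fix the set $M$ of nonzero labels, and give weight $z$ to each negative entry of the zero-block. It remains to put, for each $j\in[n]\setminus M$, the entries $j$ and $-j$ into two different blocks with labels in $M_j\cup\{0\}$. Placing $-j$ gives the factor $m_j+z$ and leaves $m_j$ blocks for $j$. The total weight is $W_M(z)$, and Lemma~\ref{lem:sum} applies.
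\end{proof}

The choice of two blocks is the one made for $j=n$ in the inductive proofs \cite{AEGL,AL,GZ,MW}. For $z=1$, a code for these partitions was given by Ma, Ma and Yeh \cite{MMY}.

\subsection{Quasi-permutations}

For $Q\subseteq[n]\times[n]$, let $\pr_x(Q)$ and $\pr_y(Q)$ be the sets of first and of second coordinates of its elements, and let
\[
Q^+=\{(u,v)\in Q:u\le v\},\qquad Q^-=\{(u,v)\in Q:u\ge v\}.
\]

\begin{definition}
The set $Q$ is a \emph{simply hooked $k$-quasi-permutation} of $[n]$ if
\begin{itemize}
\item[i)] it is contained in the graph of a permutation of $[n]$;
\item[ii)] it has $n-k$ elements, and $\pr_x(Q^-)$ is disjoint from $\pr_y(Q^+)$.
\end{itemize}
\end{definition}

We regard $Q$ as a directed graph on $[n]$, with an arrow $u\to v$ for each $(u,v)\in Q$. This reading of a rook placement is classical (see \cite{CG}). For placements above the diagonal it is the usual correspondence with set partitions \cite{FS}.

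Call a directed path \emph{V-shaped} if it decreases down to its least vertex, the \emph{bottom}, and increases afterwards. The vertices before the bottom are its \emph{left} vertices, and those after it are its \emph{right} vertices. Either set may be empty. A bottom and two disjoint sets of larger integers, taken as left and right vertices, determine exactly one such path.

\begin{lemma}\label{lem:V}
The simply hooked $k$-quasi-permutations of $[n]$ are the directed graphs on $[n]$ whose components are $k$ V-shaped paths.
\end{lemma}

\begin{proof}
Condition i) says that the components are directed paths and cycles. The set $\pr_x(Q^-)\cap\pr_y(Q^+)$ consists of the \emph{peaks}, that is, the vertices $u$ with $t\to u\to v$ and $t\le u\ge v$. The largest vertex of a cycle (even of a loop) is a peak, and a path has no peak if and only if it is V-shaped. Finally, disjoint paths covering $[n]$ have $n-k$ arrows if and only if there are $k$ of them.
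\end{proof}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem 4]{GZ}}]\label{thm:main}
There are $a_{n,k}^{(i)}$ ordered pairs $(Q_1,Q_2)$ of simply hooked $k$-quasi-permutations of $[n]$ such that
\begin{equation}\label{eq:pair}
Q_1^-=Q_2^-,\qquad \pr_y(Q_1)=\pr_y(Q_2),\qquad |Q_1^-|=i.
\end{equation}
\end{theorem}

\begin{proof}
The paths of $Q$ start at the vertices outside $\pr_y(Q)$, and $Q^-$ consists of the arrows leading from there to the bottoms. So the first two conditions say that $Q_1$ and $Q_2$ have the same bottoms, each with the same left vertices. The third says that there are $i$ left vertices.

Fix the set $M$ of bottoms, and give weight $z$ to each left vertex. Independently for each $j\in[n]\setminus M$, we either put $j$ to the left of one element of $M_j$ in both graphs, or choose $p,q\in M_j$ and put $j$ to the right of $p$ in $Q_1$ and of $q$ in $Q_2$. This gives the factor $m_jz+m_j^2$. The total weight is $W_M(z)$, and Lemma~\ref{lem:sum} applies.
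\end{proof}

The case $i=0$ is included, and is Dumont's theorem.

\subsection{From one model to the other}

Take a signed $k$-partition, and use its set $M$ of nonzero labels as the set of bottoms of $Q_1$ and $Q_2$. Place each $j\in[n]\setminus M$ according to Table~\ref{tab:link}.

\begin{table}[ht]
\caption{The choices for $j$ in the two models, where $p,q\in M_j$ and $p\ne q$}
\label{tab:link}
\begin{tabular}{cc|cc}
block of $j$ & block of $-j$ & place of $j$ in $Q_1$ & place of $j$ in $Q_2$\\
\hline
$p$ & $0$ & left of $p$ & left of $p$\\
$0$ & $p$ & right of $p$ & right of $p$\\
$p$ & $q$ & right of $p$ & right of $q$
\end{tabular}
\end{table}

\begin{theorem}\label{thm:link}
This rule is a bijection from the partitions of Theorem~\ref{thm:signed} to the pairs of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Each half of the table lists, once each, the choices for $j$ in the corresponding proof. On both sides, $i$ is the number of $j$ which use the first row.
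\end{proof}

The map itself is the one obtained in \cite[\S2.3]{GZ} as a composition of several constructions.

\begin{example}
The signed $3$-partition
\[
\{0,-4,6,7,-8,-10\},\ \{\pm1,3,4,-5,-7\},\ \{\pm2,-3,5,-6,8\},\ \{\pm9,10\},
\]
taken from \cite{GZ}, is sent to the following pair, where the bottoms are in bold:
\begin{align*}
Q_1:&\quad 4\to\mathbf1\to3\to7,\qquad 8\to\mathbf2\to5\to6,\qquad 10\to\mathbf9,\\
Q_2:&\quad 4\to\mathbf1\to5\to7,\qquad 8\to\mathbf2\to3\to6,\qquad 10\to\mathbf9.
\end{align*}
\end{example}

\section{The numbers of the first kind $\js_n^k(z)$}

For a permutation $\sigma$ of $[n]_0$ or of $[n]$, let $\min\sigma$ be the set of those $j\in[n]$ which are the least positive element of their cycle.

\begin{definition}
Let $\sigma$ be a permutation of $[n]_0$, and let $(0,w_1,\ldots,w_l)$ be the cycle of $0$. A \emph{record} of $\sigma$ is a letter of the word $w_1\cdots w_l$ which is smaller than all the letters before it.
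\end{definition}

\begin{theorem}[{\cite[Theorem 7]{GZ}}]\label{thm:first}
There are $b_{n,k}^{(i)}$ pairs formed by a permutation $\sigma$ of $[n]_0$ and a permutation $\tau$ of $[n]$, each with $k$ cycles, such that
\begin{itemize}
\item[i)] $0$ and $1$ lie in the same cycle of $\sigma$;
\item[ii)] $\min\sigma=\min\tau$;
\item[iii)] $\sigma$ has $i+1$ records.
\end{itemize}
\end{theorem}

\begin{proof}
We use the classical construction of permutations by insertion (see \cite[\S1.3]{Stanley}). Start from the cycle $(0)$ for $\sigma$ and from nothing for $\tau$. For $j=1,\ldots,n$, let $j$ either open a new cycle or be inserted just after a letter already present. Every permutation arises once, as one sees by erasing $n,n-1,\ldots,1$. The letter $j$ is a record exactly when it is inserted just after $0$, since the larger letters inserted later do not affect this property.

Condition i) says that $1$ is inserted after $0$. This gives one cycle in each permutation, and one record. Condition ii) then says that each $j\ge2$ opens a cycle in both permutations or in neither. Give weight $x$ to each cycle of $\tau$ and weight $z$ to each record other than $1$. If $j$ opens no cycle, its places have total weight $j-1$ in $\tau$ and $j-1+z$ in $\sigma$. Hence the pairs satisfying i) and ii) have total weight
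\[
x\prod_{j=2}^n\bigl(x+(j-1)(j-1+z)\bigr)=(-1)^nF_n(-x),
\]
in which the coefficient of $x^kz^i$ is $b_{n,k}^{(i)}$ by \eqref{eq:def}.
\end{proof}

\section{Further consequences}

\subsection{Expansion in powers of $z+1$}

Write $\JS_n^k(z)=\sum_i d_{n,k}^{(i)}(z+1)^i$. An interpretation of $d_{n,k}^{(i)}$ by quasi-permutations is left open in \cite[Remark~4]{GZ}. Call a pair of Theorem~\ref{thm:main} \emph{separated} if no right vertex has the same bottom in $Q_1$ as in $Q_2$.

\begin{theorem}\label{thm:d}
There are $d_{n,k}^{(i)}$ separated pairs of simply hooked $k$-quasi-permutations of $[n]$ satisfying \eqref{eq:pair}.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, require $p\ne q$ and give weight $z+1$ to each left vertex. The factor of $j$ is $m_j(z+1)+m_j(m_j-1)$, which is still $m_j(m_j+z)$.
\end{proof}

By Table~\ref{tab:link}, separated pairs correspond to signed partitions with no positive entry in the zero-block, so we recover the interpretation in \cite[Theorem~3]{GZ}. Moreover, every pair comes in exactly one way from a separated pair, by moving some left vertices to the right of the same bottom in both graphs. This explains the three identities that \cite[Remark~4]{GZ} also asks about:
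\[
a_{n,k}^{(i)}=\sum_{l}\binom li d_{n,k}^{(l)},\qquad
U(n,k)=\sum_{l}d_{n,k}^{(l)},\qquad
\LS(n,k)=\sum_{l}2^l d_{n,k}^{(l)}.
\]

\subsection{Triples of partitions}

For a partition $\pi$ of $[n]$, let $\min\pi$ be the set of block minima and $\Sing\pi$ the set of elements which form a block by themselves. The additional model of \cite{GZ}, which we did not need, can be recovered in the following form.

\begin{theorem}\label{thm:triples}
The pairs of Theorem~\ref{thm:main} are in bijection with the triples $(\pi_1,\pi_2,\pi_3)$ of partitions of $[n]$, with $k+i$, $k+i$ and $n-i$ blocks respectively, such that $\min\pi_1=\min\pi_2$ and
\begin{equation}\label{eq:triple}
\min\pi_r\cup\Sing\pi_3=\Sing\pi_r\cup\min\pi_3=[n]\qquad(r=1,2).
\end{equation}
\end{theorem}

\begin{proof}
Put $L=[n]\setminus\min\pi_3$ and $R=[n]\setminus\min\pi_1$, so that $|L|=i$ and $|R|=n-k-i$. Condition \eqref{eq:triple} says that the elements of $L$ are singletons of $\pi_1$ and $\pi_2$, and that those of $R$ are singletons of $\pi_3$. Thus $L$ and $R$ are disjoint, and every non-singleton block has its minimum in the $k$-set $M=[n]\setminus(L\cup R)$. Given $L$ and $R$, a triple therefore amounts to one element of $M_j$ for each $j\in L$ (its block minimum in $\pi_3$) and an ordered pair of elements of $M_j$ for each $j\in R$ (its block minima in $\pi_1$ and $\pi_2$), all chosen freely. These are the choices in the proof of Theorem~\ref{thm:main}, with $L$ as the set of left vertices.
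\end{proof}

\begin{remark}
In \cite[Definition~4]{GZ} the triples must also satisfy $\Sing\pi_1=\Sing\pi_2$. This is too restrictive for \cite[Theorem~6]{GZ} to hold. For $(n,k,i)=(3,2,0)$ it forces $\pi_1=\pi_2$ and leaves three triples, whereas $a_{3,2}^{(0)}=5$. Theorems~\ref{thm:link} and \ref{thm:triples} give the corrected statement.
\end{remark}

\end{document}
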